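\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{asum}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Om}{\Omega}
\newcommand{\theo}{\Theta_0}
\newcommand{\glee}{E^{\mathrm{GL}}_\eps}
\newcommand{\eones}{E^{\mathrm{1D}}_\star}
\newcommand{\ecorr}{E_{\mathrm{corr}}}
\newcommand{\ecorn}[1]{E_{\mathrm{corner},#1}}
\newcommand{\A}{\mathbf A}
\newcommand{\jv}{\mathbf j}
\newcommand{\Nv}{\mathbf N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
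\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Optimal energy asymptotics in domains with corners]{Optimal Energy Asymptotics for Surface Superconductivity in Domains with Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Ginzburg-Landau energy of a wire whose cross section is a curvilinear polygon. Correggi and Giacomelli expanded it up to an error $o(1)$ for applied fields strictly inside the surface superconductivity regime. We prove that the error is $\OO(\eps)$ and that the expansion holds for every field at or above the second critical one. We also compute the term of order $\eps$. In the surface regime it contains a periodic function of the magnetic flux, and it shows that the bound $\OO(\eps)$ is optimal. The results are new for smooth domains as well.
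\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A type-II superconductor in an increasing magnetic field loses its superconductivity in stages. At the second critical field $H_{\mathrm c2}$ the Cooper pairs leave the interior of the sample. They persist in a thin layer along its surface and, for stronger fields, near its corners (see \cite{FH}). For an infinite wire of cross section $\Om\subset\R^2$ these phases are described by the Ginzburg-Landau (GL) functional
\begin{equation}\label{eq:gl}
\int_\Om\Big\{\Big|\Big(\nabla+i\frac{\A}{\eps^2}\Big)\psi\Big|^2-\frac1{2b\eps^2}\big(2|\psi|^2-|\psi|^4\big)\Big\}+\frac1{\eps^4}\int_{\R^2}|\curl\A-1|^2 .
\end{equation}
Let $\glee$ be its minimum over $\psi\in H^1(\Om)$ and $\A\in H^1_{\rm loc}(\R^2;\R^2)$. We study the limit $\eps\to0$ with $b$ fixed. The value $b=1$ corresponds to $H_{\mathrm c2}$. The surface layer disappears at $b=\theo^{-1}$, where the de Gennes constant $\theo\simeq0.59$ is the minimum over $\alpha\in\R$ of the lowest Neumann eigenvalue of $-\partial_t^2+(t+\alpha)^2$ on $\R^+$.

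\subsection{Setting: domains with corners}

\begin{asum}[Piecewise smooth boundary]\label{asum}
The domain $\Om$ is bounded, simply connected and Lipschitz. Its boundary consists of finitely many arcs, smooth up to their endpoints, which meet at $N\geq0$ corners with interior angles $\beta_j\in(0,2\pi)$.
\end{asum}

We orient $\partial\Om$ counterclockwise. We denote by $k$ the curvature of the arcs and by $k_j^\mp$ its limits before and after the $j$-th corner, and we set $\cK=\int_{\partial\Om}k=2\pi-\sum_j(\pi-\beta_j)$.

\subsection{Heuristics}
In boundary coordinates $(s,t)$, measured in units of $\eps$, the order parameter is close to a one-dimensional (1D) state $f(t)e^{-i\alpha s}$. Four effects contribute to the energy at order $\eps$:
\begin{itemize}
\item the pair $(f,\alpha)$ adapts to the curvature;
\item the edges meeting at a corner are not straight;
\item the surface currents induce a magnetic field;
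\item the order parameter is single valued, so a phase mismatch of order one must be spread over a boundary of length $|\partial\Om|/\eps$.
\end{itemize}
The last effect is of Little-Parks type (see \cite{FS} for such effects at the onset of superconductivity). Each corner takes part in it by shifting the phase.

\subsection{Summary}
The results are stated in \S\ref{sec:main}. In \S\ref{sec:corner} we pose the corner problem on the infinite sector and estimate the tails of its almost minimizers. The lower bound is proved in \S\ref{sec:lower}. The upper bound and the case $b\geq\theo^{-1}$ are in \S\ref{sec:other}. Appendix \ref{app:1d} deals with the 1D problem and Appendix \ref{app:agmon} with decay away from the boundary.

The energy splitting and the positivity of the cost function $K$, on which we build, are due to Correggi and Rougerie \cite{CR1}. Corners are straightened by a diffeomorphism, as in \cite{BNF,CG2}. We also use the classical Bogomolny identity and a variant of Widman's hole-filling argument. The new ingredients are the tail estimate at the corners, the exact second order expansion along the sides, and an exponential decay estimate valid at $b=1$.

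\subsection{Notation}
We set $\mu=1/b$, $\jt=1+t$, $x^\perp=(-x_2,x_1)$, $\A_0=x^\perp/2$, $P=\nabla+i\A_0$ and $\cD=P_1-iP_2$. A star denotes complex conjugation. For an order parameter $\psi$ let $\rho=|\psi|^2$, $\jv=\Im(\psi^*P\psi)$ and
\[
e=|P\psi|^2-\mu\rho+\tfrac\mu2\rho^2,\qquad B=|\cD\psi|^2+(1-\mu)\rho+\tfrac\mu2\rho^2 .
\]
The Bogomolny identity reads $e=B-\curl\jv$. We rescale $\Om$ to $\Om_\eps=\Om/\eps$ and write the rescaled potential as $\A_0+\A_1$. Then \eqref{eq:gl} becomes
\begin{equation}\label{eq:scaled}
G(\psi)+\int_{\Om_\eps}\big(2\A_1\cdot\jv+|\A_1|^2\rho\big)+H,\qquad G(\psi)=\int_{\Om_\eps}e,\quad H=\eps^{-2}\|h\|_2^2,\quad h=\curl\A_1 .
\end{equation}
A function $\psi$ on a domain $D$ is \emph{admissible} if, for some constant $C_0$ and all $x\in D$,
\[
|\psi|\leq C_0,\qquad \int_{D\cap\{|x'-x|<1\}}\big(|P\psi|^2+\rho\big)\,\dd x'\leq C_0\,e^{-\dist(x,\partial D)/C_0}.
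\]
Constants in $\lesssim$, $\OO(\cdot)$ and $o(\cdot)$ may depend on $b$, $\Om$ and $C_0$. The exponent $m$ may change from line to line. Identities obtained by integration by parts are checked for smooth functions and extended by density.

\section{Main Results}\label{sec:main}

\subsection{State of the art}
Let $1<b<\theo^{-1}$. For smooth domains, $\glee$ is known up to an error $\OO(\eps|\log\eps|^m)$ \cite{CR2,CR3}. For domains with corners, after the leading order result \cite{CG1}, Correggi and Giacomelli proved \cite[Thm.~2.1]{CG2} that
\begin{equation}\label{eq:CG}
\glee=\frac{|\partial\Om|\eones}\eps-\ecorr\cK+\sum_{j=1}^N\ecorn{\beta_j}+o(1),
\end{equation}
with no rate for the error. Their conjecture $\ecorn\beta=-(\pi-\beta)\ecorr$ holds to first order near $\beta=\pi$ \cite{CG3}, but fails for $b$ close to $\theo^{-1}$ \cite{CGK}.

For $b>\theo^{-1}$ the energy is a sum of sector energies up to $o(1)$ \cite{BNF}. The spectral assumption of \cite{BNF,CGK} has now been proved for all convex angles \cite{KS}. Smooth domains near the third critical field are studied in \cite{FH2}.

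At $b=1$ we are only aware of leading order results, for smooth domains \cite{Pa,FK}. This value is left open in \cite{CR2}, because the usual Agmon estimates are not available there.

\subsection{GL energy asymptotics}
For $1\leq b<\theo^{-1}$ we fix a minimizing pair $(f,\alpha)$, with $f>0$, of
\[
\eones=\min_{f,\alpha}\int_0^\infty\big\{f'^2+(t+\alpha)^2f^2-\mu f^2+\tfrac\mu2f^4\big\}\dd t ,
\]
and we set $z=t+\alpha$, $d=\alpha t+t^2/2$ and
\[
F(t)=2\int_0^tzf^2,\qquad \ecorr=\int_0^\infty t\big\{f'^2-(\alpha z+\mu)f^2+\tfrac\mu2f^4\big\}\dd t .
\]
The second order response of the 1D problem to a curvature $\kappa$ and a phase gradient $p$ is the quadratic form
\begin{equation}\label{eq:Q}
Q(\kappa,p)=\min_r\int_0^\infty\Big\{f^2r'^2+2\mu f^4r^2+f^2(p-\kappa d)^2+\big(4z(\kappa d-p)f^2+2\kappa ff'\big)r\Big\}\dd t .
\end{equation}
By Lemma \ref{lem:corr} we can write $Q(\kappa,p)=c_0\kappa^2+\sigma(p-c_1\kappa)^2$, where $c_0$, $c_1$ and $\sigma>0$ depend only on $b$.

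For $b\geq\theo^{-1}$ we set $f=0$ and $\eones=\ecorr=0$. We let $\phi>0$ be the normalized ground state associated with $\theo$, for which $\alpha=-\sqrt{\theo}$, and we set $C_1=\phi(0)^2/3$.

The corner energy $\ecorn\beta$ and the set $\cM_\beta$ of corner minimizers are defined in \S\ref{sec:cornerdef}. So are the phase shift $\theta(\psi)$ and the bending energy $\cW_j(\psi)$ of a minimizer $\psi$.

\begin{teo}[GL energy asymptotics]\label{teo}
Let $\Om$ satisfy Assumption \ref{asum} and let $b\geq1$. Then, as $\eps\to0$,
\begin{equation}\label{eq:main}
\boxed{\glee=\frac{|\partial\Om|\eones}\eps-\ecorr\cK+\sum_{j=1}^N\ecorn{\beta_j}+\eps\Lambda(\Phi_\eps)+o(\eps),}
\end{equation}
where $\Phi_\eps=|\Om|/\eps^2+\alpha|\partial\Om|/\eps$ and $\Lambda$ is the following bounded, Lipschitz, $2\pi$-periodic function.

\emph{(i)} If $1\leq b<\theo^{-1}$, then $\Lambda(\Phi)$ is the minimum over $\psi_j\in\cM_{\beta_j}$ of
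\[
\Lambda(\Phi;\psi_1,\dots,\psi_N)=c_0\int_{\partial\Om}k^2-\frac{|\partial\Om|}4\int_0^\infty F^2+\sum_j\cW_j(\psi_j)+\frac\sigma{|\partial\Om|}\dist\Big(\Phi-c_1\cK-\sum_j\theta(\psi_j),2\pi\Z\Big)^2 .
\]

\emph{(ii)} If $b=\theo^{-1}$, then
$\displaystyle\Lambda=\sum_j\min_{\cM_{\beta_j}}\cW_j-\frac{C_1^2}{2\theo\|\phi\|_4^4}\int_{\partial\Om}\max(k,0)^2$.

\emph{(iii)} If $b>\theo^{-1}$, then $\Lambda=\sum_j\min_{\cM_{\beta_j}}\cW_j$.
\end{teo}

\begin{cor}[Optimal remainder]\label{cor}
For every $b\geq1$ the error in \eqref{eq:CG} is $\OO(\eps)$. If $1\leq b<\theo^{-1}$, it is not $o(\eps)$ for any polygon, for any smooth domain, or for any dilate of a given domain with at most one exception. For smooth domains the error divided by $\eps$ has no limit: it oscillates over an interval of length $\pi^2\sigma/|\partial\Om|$.
\end{cor}

\begin{remark}[Range of the applied field]
The condition $b\geq1$ cannot be relaxed. If $b<1$, a large disc supports a function with negative energy $G$. Packing $\Om_\eps$ with magnetic translates of this function gives $\glee\leq-c\,\eps^{-2}$.
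\end{remark}

\subsection{Corner effective energy}\label{sec:cornerdef}
Let $S$ be the infinite sector of angle $\beta$ with vertex at the origin. To each edge we attach positively oriented Cartesian coordinates $(s,t)$, in which $t$ is the inward normal coordinate and the edge is $\{t=0,\ \pm s>0\}$. Since $\A_0=-t\,\dd s+\dd(st/2)$, the surface state along either edge is
\[
\psi_\star=f(t)e^{-i\alpha s-ist/2}.
\]
Fix $c_\beta>0$ so small that each cone $\{\pm s>0,\ 0<t<2c_\beta|s|\}$ has opening less than $\beta/4$. Let
\[
\cC_R^\pm=\{\pm s>R,\ 0<t<c_\beta|s|\},\qquad \cC_R=\cC_R^+\cup\cC_R^- .
\]
We define
\begin{equation}\label{eq:ecorn}
\ecorn\beta=\inf_\psi\lim_{R\to\infty}\Big(\int_{S\setminus\cC_R}e(\psi)-2R\,\eones\Big).
\end{equation}
The infimum is over admissible $\psi$ such that $\psi=e^{i\theta_\pm}\psi_\star$ on $\cC^\pm_{R_0}$ for some $R_0$ and some real $\theta_\pm$.

In \S\ref{sec:ren} we extend the functional in \eqref{eq:ecorn} to a functional $\cR$ on all admissible functions, with the same infimum. We denote by $\cM_\beta$ the set of minimizers of $\cR$. The phase shift $\theta(\psi)\in\R/2\pi\Z$ is the difference between the limiting phases of $\psi/\psi_\star$ along the two edges. The bending energy $\cW_j(\psi)$ is the first variation of the energy when the edges are given curvatures $k_j^\pm$. It is linear in $(k_j^-,k_j^+)$, so it vanishes for straight edges. Both quantities are defined by \eqref{eq:thetaW}.

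\begin{pro}[Corner minimizers]\label{pro:exist}
For all $b\geq1$ and $\beta\in(0,2\pi)$, the energy $\ecorn\beta$ is finite and $\cM_\beta\neq\emptyset$.
\end{pro}

\begin{remark}[Earlier definitions]
For $1<b<\theo^{-1}$, \eqref{eq:ecorn} is the corner energy of \cite{CG2}. Indeed, it suffices to compare \eqref{eq:CG} and \eqref{eq:main} on a domain with one corner. For $b\geq\theo^{-1}$ it is the sector energy $\inf\int_Se$ of \cite{BNF,CGK}.
\end{remark}

\begin{remark}[Open questions]
We do not determine how $\ecorn\beta$ depends on $\beta$. Nor do we know whether corner minimizers are unique up to a phase. This is why a minimum appears in $\Lambda$, and why we claim that $\Lambda$ is non-constant only for smooth domains.
\end{remark}

\section{Corner Effective Problems}\label{sec:corner}

Until \S\ref{sec:high} we assume $1\leq b<\theo^{-1}$. We use the functions
\[
y=-f'/f,\quad a=z-y,\quad K=f^2+F,\quad g=ta-d=\tfrac12t^2-ty,\quad w=ta^2-2ag-t(1-\mu+\mu f^2).
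\]
Their properties are collected in Lemma \ref{lem:1d}. In particular $F\leq0$ and $0<K\leq f^2$.

\subsection{Energy splitting along a straight edge}
Write $\psi=\psi_\star u$ and set
\[
n=|u|^2-1,\qquad j_s=\Im(u^*\partial_su),\qquad j_t=\Im(u^*\partial_tu),\qquad \partial u=\partial_tu+i\partial_su .
\]
The equation for $f$ gives $e=f^2|\nabla u|^2-F'j_s+\frac\mu2f^4(n^2-1)+\partial_t(ff'|u|^2)$. Moreover
\begin{equation}\label{eq:jac}
\partial_sj_t-\partial_tj_s=|\partial u|^2-|\nabla u|^2 .
\end{equation}
Hence
\begin{equation}\label{eq:split}
e=q-\tfrac\mu2f^4+\dv\Nv,\qquad q=|F||\partial u|^2+K|\nabla u|^2+\tfrac\mu2f^4n^2,
\end{equation}
where $\Nv=(Fj_t,\ ff'|u|^2-Fj_s)$. The normal component of $\Nv$ vanishes at $t=0$. By Lemma \ref{lem:1d},
\begin{equation}\label{eq:qbounds}
f|\partial u|+\jt^{-1}|a|f|\nabla u|+|\rho-f^2|\lesssim q^{1/2},\qquad f|\nabla u|\lesssim|P\psi|+\jt|\psi| .
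\end{equation}

\begin{lem}[Local phase]\label{lem:phase}
There is $\delta_0>0$ with the following property. Let $I$ be an interval with $|I|\geq1$ and $\int_I\int_0^1q\,\dd t\,\dd s\leq\delta_0$. Then $\bar u(s):=\int_0^1u\,\dd t=|\bar u|e^{i\varphi(s)}$ on $I$, with $|\bar u|\geq\frac12$. Moreover, for a.e.\ $s\in I$ and all $T\geq1$,
\[
\varphi'^2+\Big|\int_0^1j_s\,\dd t-\varphi'\Big|+\int_0^Tf^4\big(|u-e^{i\varphi}|^2+|u-e^{i\varphi}|^4\big)\dd t\lesssim\int_0^Tq\,\dd t .
\]
\end{lem}

\begin{proof}
On $[0,1]$ the functions $f$ and $K$ are bounded below. By the Poincar\'e inequality,
\[
|\bar u'|^2+(1-|\bar u|)^2+\int_0^1|u-\bar u|^2\dd t\lesssim\int_0^1q\,\dd t .
\]
So $1-|\bar u|$ is small in $H^1(I)$, hence uniformly small, and the bound on $\varphi'$ follows. The second term is estimated through
\[
\int_0^1j_s\,\dd t=|\bar u|^2\varphi'+\int_0^1\Im\big((u-\bar u)^*\partial_s(u-\bar u)\big)\dd t .
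\]
For the last term we use \eqref{eq:hardy}, the bound $f^4\lesssim\jt^2K$, and $|u-e^{i\varphi}|^4\lesssim n^2+|u-e^{i\varphi}|^2$.
\end{proof}

\subsection{The renormalized energy}\label{sec:ren}
Let $\chi^0_\pm\in[0,1]$ be smooth away from the vertex and homogeneous of degree zero. We take them equal to $1$ on $\cC_0^\pm$ and supported in the cones $\{\pm s>0,\ t<2c_\beta|s|\}$. Let $\chi_\pm$ be $\chi_\pm^0$ times a smooth cut-off which is $0$ for $|s|\leq1$ and $1$ for $|s|\geq2$. For admissible $\psi$ and $R\geq2$ we set
\begin{align*}
\cR_R(\psi)&=\int_{S\setminus\cC_R}\Big\{e+\sum_\pm\big(\tfrac\mu2\chi_\pm f^4-\dv(\chi_\pm\Nv)\big)\Big\}+\frac\mu2\sum_\pm\int_{\pm s>0,\,t>0}(1-\chi_\pm)f^4,\\
\cR(\psi)&=\cR_R(\psi)+\int_{\cC_R}q\ \in(-\infty,+\infty].
\end{align*}
Each term in the sums is written in the coordinates of the corresponding edge. By \eqref{eq:split}, the first integrand equals
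\[
(1-\chi_+-\chi_-)e+\sum_\pm(\chi_\pm q-\nabla\chi_\pm\cdot\Nv),
\]
which is $q$ on $\cC_2$. Thus $\cR$ does not depend on $R$, and $\cR_R$ increases with $R$.

On $S\setminus\cC_R$ we have $|x|\lesssim R+\dist(x,\partial S)$. So, for given $C_0$ and $R$, the functional $\cR_R$ is bounded and its integrand has uniformly small tails. The integrand is a locally uniformly positive definite quadratic form in $P\psi$, plus terms of lower order. Therefore $\cR_R$ is lower semicontinuous under weak $H^1_{\rm loc}$ convergence with fixed $C_0$. If $\cR_R$ also converges to its value at the limit, the convergence is strong in $H^1_{\rm loc}(S\setminus\cC_R)$.

For the functions allowed in \eqref{eq:ecorn}, both $q$ and the $s$-component of $\Nv$ vanish on $\cC_{R_0}$. Since $\eones=-\frac\mu2\int f^4$, the limit in \eqref{eq:ecorn} equals $\cR(\psi)$. The next lemma shows that $\inf\cR=\ecorn\beta$.

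\begin{lem}[Cutting the tails]\label{lem:cut}
Let $R$ be large, let $\psi$ satisfy the admissibility bounds on $S\setminus\cC_{2R}$, and set $\tau=\int_{\cC_R\setminus\cC_{2R}}q$. There is an admissible $\widetilde\psi$ on $S$, with a constant depending only on that of $\psi$, such that $\widetilde\psi=\psi$ for $|x|<R$, $\widetilde\psi=e^{i\theta_\pm}\psi_\star$ on $\cC_{2R}^\pm$, and
\begin{equation}\label{eq:cut}
\cR(\widetilde\psi)\leq\cR_{2R}(\psi)+CR^{-1/10}\tau+CR^{-8/3}.
\end{equation}
Moreover $\int_{\cC_R}q(\widetilde\psi)\lesssim\tau+R^{-8/3}$. If $\tau\leq\delta_0$, then $\theta_\pm=\varphi(s_\pm)$ for some $s_\pm$ with $\pm s_\pm\in[R,2R]$.
\end{lem}

\begin{proof}
We treat the edge $s>0$; the other one is identical. Choose an interval $I\subset[R,2R]$ of length $R^{9/10}$ such that the energy $\tau_I=\int_{\cC_R^+\cap\{s\in I\}}q$ satisfies $\tau_I\lesssim R^{-1/10}\tau$. We take
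\[
\widetilde\psi=\psi+\eta(s)\chi_+\big(\psi_\star e^{i\varphi(s)}-\psi\big),
\]
where $\eta$ increases from $0$ to $1$ within $I$. Outside the cones $\cC_R$ this changes the energy by $\OO(e^{-cR})$.

If $\tau_I>\delta_0$, we take $\varphi=0$ and let $\eta$ vary on a unit interval. The cost is $\OO(1)\lesssim\tau_I$.

If $\tau_I\leq\delta_0$, we take $\varphi$ from Lemma \ref{lem:phase}, constant to the right of $I$, and $\eta$ affine on $I$. In the cone $\widetilde u=(1-\eta)u+\eta e^{i\varphi}$. With $v=u-e^{i\varphi}$ we have $|\widetilde u|^2-1=(1-\eta)(n-\eta|v|^2)$. The gradient part of $q$ is a non-negative quadratic form bounded by $2f^2|\cdot|^2$. Hence
\[
q(\widetilde u)\lesssim q(u)+f^2\varphi'^2+f^4|v|^4+R^{-9/5}f^2|v|^2 .
\]
By Lemma \ref{lem:phase}, the first three terms contribute $\OO(\tau_I)$. For the last one we use the Cauchy-Schwarz inequality where $t<C\log R$ and admissibility elsewhere. Its contribution is at most a constant times
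\[
R^{-9/5}\big(R^{9/10}\tau_I\log R\big)^{1/2}+R^{-3}\lesssim\tau_I+R^{-27/10}\log R\lesssim\tau_I+R^{-8/3}.
\]
Finally, $q(\widetilde u)=0$ to the right of $I$.
\end{proof}

We shall combine \eqref{eq:cut} with an elementary iteration. Let $T\geq0$ be non-increasing and bounded on $[R_0,L]$, and let $\Delta_+=\max(\Delta,0)$. Then
\begin{equation}\label{eq:iter}
T(2R)\leq\Delta+CR^{-1/10}T(R)+CR^{-8/3}\ \text{ for }R_0\leq R\leq\tfrac L2\quad\Longrightarrow\quad T(R)\lesssim\Delta_++R^{-8/3},
\end{equation}
uniformly in $L\leq\infty$. This follows by dyadic induction, starting from a radius where $CR^{-1/10}\leq\frac1{16}$.

If $\psi\in\cM_\beta$, then $\cR(\psi)\leq\cR(\widetilde\psi)$. So \eqref{eq:cut} and \eqref{eq:iter}, with $\Delta=0$, give
\begin{equation}\label{eq:tail}
\int_{\cC_R}q\lesssim R^{-8/3}.
\end{equation}

\subsection{Bending the edges}\label{sec:bend}
Along an arc of $\partial\Om_\eps$ the curvature is $\kappa(s)=\eps k(\eps s)$. We use tubular coordinates and the gauge $-(t-\kappa t^2/2)\,\dd s$, and we write $\psi=fe^{-i\alpha s}u$. Then $B$ times the area element $1-\kappa t$ equals
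\begin{equation}\label{eq:curved}
\frac{f^2|\partial u+au-\kappa(t\partial_tu+gu)|^2}{1-\kappa t}+(1-\kappa t)\big((1-\mu)\rho+\tfrac\mu2\rho^2\big)=B_0+\kappa e_1+\frac{\kappa^2e_2}{1-\kappa t}.
\end{equation}
Here $B_0$ is the flat density, $e_2=f^2|it\partial_su+du|^2$, and
\begin{align}
e_1&=e_\star(t)+\cL+tf^2\big\{|\partial u|^2-2\Re\big((\partial u)^*\partial_tu\big)-\tfrac\mu2f^2n^2\big\},\label{eq:e1}\\
\cL&=f^2\big\{d(\partial_tn-2j_s)-ta\,\partial_tn+wn\big\},\notag
\end{align}
where $e_\star$ is the value of $e_1$ at $u=1$.

For $u=1$, the $t$-integrals of the curved densities $e$ and $B$ differ by a boundary term independent of $\kappa$. Differentiating the former at $\kappa=0$ gives $\int_0^\infty e_\star\,\dd t=-\ecorr$. Since $2\Re(u^*\partial u)=\partial_tn-2j_s$, the bounds \eqref{eq:qbounds} imply, for bounded $\psi$,
\begin{equation}\label{eq:e1bound}
|\cL|\lesssim\jt^mq^{1/2},\qquad |e_1-e_\star|\lesssim\jt^mq^{1/2}(1+|P\psi|).
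\end{equation}

Now place the $j$-th corner of $\Om_\eps$ at the origin, with tangent sector $S$. Let $\Xi_\pm(s,t)$ be the tubular coordinate maps of the two arcs and set
\[
\Xi=x+\sum_\pm\chi_\pm^0(\Xi_\pm-x)=x+\eps v+\OO(\eps^2|x|^3),\qquad v=\sum_\pm\chi_\pm^0\,k_j^\pm\,\big(-st,\tfrac12s^2\big).
\]
We also have $D\Xi=1+\eps Dv+\OO(\eps^2|x|^2)$. So $\Xi$ maps $S\cap\{|x|<c/\eps\}$ diffeomorphically onto a neighbourhood of the corner in $\Om_\eps$. For the pulled back field $\det D\Xi$ we choose the potential
\[
x^\perp\int_0^1\tau\det D\Xi(\tau x)\,\dd\tau+\nabla\sum_\pm\chi_\pm^0\,\frac{st^2}2\int_0^1\tau^2\kappa(\tau s)\,\dd\tau=\A_0+\eps\vartheta+\OO(\eps^2|x|^3),
\]
where $\vartheta=\frac13(\dv v)x^\perp+\frac16\nabla\sum_\pm\chi_\pm^0k_j^\pm st^2$. The first term on the left is the radial gauge, and the second one undoes it on $\cC_0$. Thus the potential equals $\A_0+\frac12\kappa t^2\dd s$ on $\cC_0$, and its tangential component vanishes on $\partial S$.

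In this chart and gauge, $B$ times the area element equals $B_0+\eps W$ up to terms of order $\eps^2$, where
\begin{multline*}
W=(\dv v)\big(|P\psi|^2+(1-\mu)\rho+\tfrac\mu2\rho^2\big)-2\Re\sum_{l,l'}\partial_lv_{l'}(P_l\psi)^*P_{l'}\psi\\
+2\Re\big((\cD\psi)^*\,i(\vartheta_1-i\vartheta_2)\psi\big).
\end{multline*}
On $\cC_0^\pm$ we have $W=k_j^\pm e_1$. We set
\[
\cW_{j,R}(\psi)=\int_{S\setminus\cC_R}W+(k_j^++k_j^-)R\,\ecorr .
\]

\begin{lem}[Contribution of the tails]\label{lem:tails}
Let $R$ be large and let $\psi$ be admissible on $S\setminus\cC_{R'}$. Suppose that $\int_{\cC_r\setminus\cC_{R'}}q\lesssim\Delta+r^{-8/3}$ for $R\leq r\leq R'$, with $\Delta\geq0$. Then
\[
|\cW_{j,R'}(\psi)-\cW_{j,R}(\psi)|\lesssim R^{-1/2}+(\log R')^m(R'\Delta)^{1/2}.
\]
If $\Delta$ is small, the same bound holds for $|\varphi(\pm R')-\varphi(\pm R)|$.
\end{lem}

\begin{proof}
On a dyadic piece $\cC_r\setminus\cC_{2r}$ we use \eqref{eq:e1bound} and the Cauchy-Schwarz inequality where $t<C\log r$, and admissibility elsewhere. The integral of $e_1-e_\star$ is then bounded by a constant times
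\[
(\log r)^m(r\Delta+r^{-5/3})^{1/2}+r^{-1}.
\]
By Lemma \ref{lem:phase}, so is the increment of $\varphi$. We sum over the pieces.
\end{proof}

By \eqref{eq:tail} and Lemma \ref{lem:tails}, the following limits exist for every $\psi\in\cM_{\beta_j}$:
\begin{equation}\label{eq:thetaW}
\theta(\psi)=\lim_{R\to\infty}\big(\varphi(R)-\varphi(-R)\big)\ \bmod2\pi,\qquad \cW_j(\psi)=\lim_{R\to\infty}\cW_{j,R}(\psi).
\end{equation}

\section{Proof of the Energy Lower Bound}\label{sec:lower}

We set $Z_\eps=\glee-|\partial\Om|\eones/\eps+\ecorr\cK$.

\begin{pro}[GL energy lower bound]\label{pro:lower}
Every sequence $\eps\to0$ has a subsequence along which $\Phi_\eps\to\Phi$ modulo $2\pi$ and, for some $\psi_j\in\cM_{\beta_j}$,
\[
Z_\eps\geq\sum_j\ecorn{\beta_j}+\eps\Lambda(\Phi;\psi_1,\dots,\psi_N)+o(\eps).
\]
\end{pro}

We fix the lengths
\[
L=\eps^{-2/5},\qquad \ell=|\log\eps|^2 .
\]
In the next three lemmas, $\psi$ is any function on $\Om_\eps$ which is admissible uniformly in $\eps$ and vanishes at distance larger than $\ell$ from the boundary.

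The chart of \S\ref{sec:bend} turns $\psi$ near the $j$-th corner into an admissible function $\psi^j$ on $S\setminus\cC_L$, extended by zero. The rest of the boundary layer consists of the \emph{sides}, that is, of the points whose tangential distance from every corner is at least $L$. In tubular coordinates the sides form a union $\cA$ of strips $I\times\R^+$, where $u=0$ for $t>\ell$. The region $t>\ell$ contributes only $\OO(\eps^\infty)$ to the integrals below. We set
\[
X=\int_\cA q .
\]

In every chart, the boundary trace of $u$ is a constant multiple of $\psi\exp\big(i\int_0^s\A_0\cdot\dd x+i\alpha s\big)$. By Stokes' theorem we can therefore normalize the gauges so that
\begin{equation}\label{eq:hol}
\text{$u$ is continuous from chart to chart and is multiplied by $e^{i\Phi_\eps}$ in one turn.}
\end{equation}
If $N=0$, there is a single closed side, subject to \eqref{eq:hol}.

\subsection{The induced magnetic field}
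For $h\in L^2(\Om_\eps)$, extended by zero, we use the potential $\A_1=h*x^\perp/(2\pi|x|^2)$. Young's inequality gives
\begin{equation}\label{eq:A1}
\|\A_1\|_{L^{40}(\Om_\eps)}\lesssim\eps^{-1/20}\|h\|_2=\eps^{19/20}H^{1/2}.
\end{equation}

\begin{lem}[Induced field]\label{lem:field}
With $t=\dist(x,\partial\Om_\eps)$,
\[
2\int\A_1\cdot\jv+H=\eps^{-2}\big\|h-\tfrac12\eps^2F(t)\big\|_{L^2(\Om_\eps)}^2-\frac{\eps|\partial\Om|}4\int_0^\infty F^2+o(\eps+X+H).
\]
\end{lem}

\begin{proof}
Let $U=\min(t,1)(\rho-f^2)$ and $\mathbf Y=\jv-\frac12\nabla^\perp(F-U)$. Both $F$ and $U$ vanish on the boundary, so
\[
2\int\A_1\cdot\jv=-\int hF+\int hU+2\int\A_1\cdot\mathbf Y .
\]
The second term is $\OO(\eps H^{1/2}(L+X)^{1/2})$.

The components of $\jv+\frac12\nabla^\perp\rho$ are, up to a rotation, the real and imaginary parts of $\psi^*\cD\psi$. Since $K'=2af^2$, on the sides we obtain
\[
\big|\jv+\tfrac12\nabla^\perp\rho-\tfrac12\nabla^\perp K\big|\lesssim f^2|u||\partial u|+|a||\rho-f^2|+\eps\jt^m|\psi|(|P\psi|+|\psi|).
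\]
Also $|\nabla(\rho-f^2)|\lesssim q^{1/2}$ for $t\leq1$. Thus $|\mathbf Y|\lesssim q^{1/2}+\eps\jt^m|\psi|(|P\psi|+|\psi|)$ on the sides. Near the corners we only use admissibility. Altogether,
\[
\|\mathbf Y\|_{40/39}\lesssim L+\ell^m(X/\eps)^{1/2},
\]
and \eqref{eq:A1} gives $\int\A_1\cdot\mathbf Y=o(\eps+X+H)$. It remains to complete the square in $H-\int hF$.
\end{proof}

\subsection{Rectification of the corner regions}

\begin{lem}[Rectification]\label{lem:rect}
We have
\[
G(\psi)=\frac{|\partial\Om|\eones}\eps-\ecorr\cK+\sum_j\big[\cR_L(\psi^j)+\eps\cW_{j,L}(\psi^j)\big]+\cS+o(\eps),
\]
where
\[
\cS=\int_\cA\Big\{q+\kappa(e_1-e_\star)+\frac{\kappa^2e_2}{1-\kappa t}\Big\}.
\]
\end{lem}

\begin{proof}
By the Bogomolny identity, $G(\psi)=\int B-\oint\jv\cdot\dd x$. In all charts the curved and the flat potential have no tangential component on the boundary. So the boundary term is the same in the curved and in the flat geometry. Hence $G(\psi)$ equals the integral of the flat density $e$ over the charts, plus the integral of the difference between the curved density $B$ and $B_0$.

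In the flat integral we subtract $\sum_\pm\dv(\chi_\pm\Nv)$ on each corner region and $\dv\Nv$ on $\cA$. The fluxes cancel at the junctions and vanish on the boundary. By \eqref{eq:split}, the flat integral is
\[
|\partial\Om|\eones/\eps+\sum_j\cR_L(\psi^j)+X+\OO(e^{-cL}).
\]

On $\cA$ the difference of the densities is given by \eqref{eq:curved}. On a corner region its integral is $\eps\int W+\OO(\eps^2L^2)$. Indeed, in the cones we use \eqref{eq:curved} with $\kappa=\eps k_j^\pm+\OO(\eps^2L)$. Outside the cones the error is $\OO(\eps^2)$, because $\psi^j$ decays exponentially in $|x|$ there. Finally,
\[
\int_\cA\kappa e_\star-\eps L\,\ecorr\sum_j(k_j^++k_j^-)=-\ecorr\cK+\OO(\eps^2L^2),
\]
and $\eps^2L^2=\eps^{6/5}$.
\end{proof}

\subsection{The energy of the sides}
Let $\zeta(s)\in[0,1]$ be a Lipschitz cut-off which vanishes at the ends of each side and equals $1$ outside the two unit intervals at its ends. If $N=0$, let $\zeta=1$. For a bounded parameter $\lambda\in\R$ set $p(s)=c_1\kappa(s)+\eps\lambda$. Let $r(s,\cdot)$ be the minimizer in \eqref{eq:Q} for the parameters $(\zeta\kappa,\zeta p)$, and write $r'=\partial_tr$. We define
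\begin{gather*}
q_\lambda=|F|\,|\partial u-(r'-\zeta p)u|^2+K|\partial_su-i\zeta pu|^2+K|\partial_tu-r'u|^2+\tfrac\mu2f^4(n-2r)^2,\\
\cJ=\int_{\cA\cap\{t<1\}}\zeta j_s .
\end{gather*}
By Lemma \ref{lem:corr} and admissibility,
\begin{equation}\label{eq:qlambda}
\int_\cA q_\lambda\geq\tfrac12X-C\eps .
\end{equation}

\begin{lem}[Second order expansion]\label{lem:sides}
We have
\[
\cS=\int_\cA q_\lambda+\eps\Big[c_0\int_{\partial\Om}k^2+2\sigma\lambda(\cJ-c_1\cK)-\sigma\lambda^2|\partial\Om|\Big]+o(\eps+X).
\]
\end{lem}

\begin{proof}
Let $M_1,M_2,M_3$ be the functions of Lemma \ref{lem:corr} for the parameters $(\zeta\kappa,\zeta p)$. Expanding the squares gives the pointwise identity
\begin{equation}\label{eq:square}
q+\zeta\kappa\cL=q_\lambda+M_1j_s+M_2\partial_tn+M_3n-\big[f^2(r'^2+\zeta^2p^2)+2F\zeta pr'\big]|u|^2-2\mu f^4r^2 .
\end{equation}
The sum $M_2\partial_tn+M_3n=\partial_t(M_2n)$ integrates to zero.

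Next, $\int_0^\infty M_1\,\dd t=2\sigma\eps\lambda\zeta$. We can therefore write
\[
M_1=2\sigma\eps\lambda\zeta\,\mathbf 1_{\{t<1\}}-\partial_tM,
\]
where $M$ vanishes at $t=0$ and at the ends of the sides. It satisfies $|M|\lesssim\eps\jt^mK$ and $|\partial_sM|\lesssim(\eps^2+\eps|\zeta'|)\jt^mK$. Two integrations by parts and \eqref{eq:jac} give
\[
\int_\cA M_1j_s=2\sigma\eps\lambda\cJ-\int_\cA\big\{\partial_sM\,j_t+M(|\partial u|^2-|\nabla u|^2)\big\}.
\]
Since $K|j_t|\leq|\psi|q^{1/2}$, the last integral is bounded by a constant times
\[
\eps\ell^m\big(X+X^{1/2}\big)+\eps^2\ell^m(X/\eps)^{1/2}=o(\eps+X).
\]
By \eqref{eq:qbounds} and \eqref{eq:e1bound}, the same bound covers the term $(1-\zeta)\kappa\cL$. It also covers the replacement of $|u|^2$ by $1$ in \eqref{eq:square}.

For the remaining errors let $Y=\int_\cA\jt^mf^2|\nabla u|^2$. Given $\delta>0$, admissibility provides $T_\delta$ such that the region $t>T_\delta$ contributes at most $\delta/\eps$ to $Y$. The region $t<T_\delta$ contributes at most $C_\delta X$. Hence
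\[
\eps^2Y=o(\eps+X).
\]
Every gradient term in the braces of \eqref{eq:e1} contains a factor $\partial u$. So these braces contribute $\OO(\eps\ell X+\eps X^{1/2}Y^{1/2})=o(\eps+X)$ to $\cS$. Furthermore
\[
e_2-f^2d^2=f^2\big(t^2|\partial_su|^2-2td\,j_s+d^2n\big).
\]
Replacing $e_2/(1-\kappa t)$ by $f^2d^2$ thus costs at most a constant times
\[
\eps^2\big(Y+(Y/\eps)^{1/2}\big)+\eps^2\ell^m\big(1+(X/\eps)^{1/2}\big)=o(\eps+X).
\]

The terms left over do not depend on $u$. By \eqref{eq:legendre}, their $t$-integral is
\[
Q-p\,\partial_pQ=c_0\kappa^2-2\sigma\eps\lambda c_1\kappa-\sigma\eps^2\lambda^2
\]
where $\zeta=1$, and it is $\OO(\eps^2)$ elsewhere. Integrating in $s$ completes the proof.
\end{proof}

\subsection{Completion of the lower bound}

\begin{proof}[Proof of Propositions \ref{pro:lower} and \ref{pro:exist}]
Let $\psi$ and $h$ be given by Lemma \ref{lem:agmon}. The square in Lemma \ref{lem:field} is at least $H/2-C\eps$, so it absorbs the errors $o(H)$ up to $o(\eps)$. Together with Lemma \ref{lem:rect}, this yields
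\begin{equation}\label{eq:master}
Z_\eps\geq\sum_j\big[\cR_L(\psi^j)+\eps\cW_{j,L}(\psi^j)\big]+\cS-\frac{\eps|\partial\Om|}4\int_0^\infty F^2+o(\eps+X).
\end{equation}
Lemma \ref{lem:sides} with $\lambda=0$ and \eqref{eq:qlambda} give
\begin{equation}\label{eq:coercive}
\cS\geq\tfrac13X-C\eps .
\end{equation}
We shall use the upper bounds of Proposition \ref{pro:upper}, whose proof does not depend on the present one.

\emph{Step 1: existence of corner minimizers.}
Admissibility gives $|\cW_{j,L}|\lesssim L$, so $Z_\eps\geq\sum_j\cR_L(\psi^j)+X/4-o(1)$. Along a subsequence, $\Phi_\eps\to\Phi$ modulo $2\pi$ and $\psi^j$ converges weakly in $H^1_{\rm loc}$ to an admissible function $\psi_j$. Since $\cR_R\leq\cR_L$ and $\cR_R$ is lower semicontinuous,
\[
\cR(\psi_j)\leq\liminf\cR_L(\psi^j).
\]
By Proposition \ref{pro:upper}(i), $\sum_j\cR(\psi_j)$ does not exceed the total energy of any other $N$-tuple of admissible functions. Tuples of finite energy exist, for instance $\sum_\pm\chi_\pm\psi_\star$ in each sector. Hence $\psi_j\in\cM_{\beta_j}$. Every angle occurs in some domain, so this proves Proposition \ref{pro:exist}.

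We also obtain $\cR_L(\psi^j)\to\cR(\psi_j)$. For fixed $R$, both $\cR_R$ and the integrals of $q$ over bounded parts of $\cC_R$ are lower semicontinuous. Therefore $\cR_R(\psi^j)\to\cR_R(\psi_j)$, and $\psi^j\to\psi_j$ strongly in $H^1_{\rm loc}$. Finally, $X\to0$.

\emph{Step 2: the excess energy is $\OO(\eps)$.}
Set
\[
\Delta=\sum_j\big(\cR_L(\psi^j)-\ecorn{\beta_j}\big)+X,\qquad T(R)=X+\sum_j\int_{\cC_R\setminus\cC_L}q(\psi^j).
\]
By Step 1, $\Delta\to0$ and $T(2)$ is bounded. We have
\[
\sum_j\big(\cR_{2R}(\psi^j)-\ecorn{\beta_j}\big)=\Delta-T(2R).
\]
Lemma \ref{lem:cut} and the inequality $\ecorn{\beta_j}\leq\cR(\widetilde\psi^j)$ then give the hypothesis of \eqref{eq:iter}. Thus
\begin{equation}\label{eq:T}
T(R)\lesssim\Delta_++R^{-8/3},\qquad R\leq L .
\end{equation}
We use that hypothesis once more, with $2R=L$. Since $T(L)=X$ and $L^{-8/3}=\eps^{16/15}$, we get
\begin{equation}\label{eq:XDelta}
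X\leq\Delta+o(\Delta_++\eps).
\end{equation}
By \eqref{eq:T} and Lemma \ref{lem:tails}, $|\cW_{j,L}(\psi^j)|\lesssim1+\ell^m(L\Delta_+)^{1/2}$. By Proposition \ref{pro:upper}(ii), $Z_\eps\leq\sum_j\ecorn{\beta_j}+C\eps$. Inserting these bounds and \eqref{eq:coercive} into \eqref{eq:master}, we find
\[
\Delta\leq\big(\tfrac23+o(1)\big)X+C\eps+C\eps\ell^m(L\Delta_+)^{1/2}.
\]
With \eqref{eq:XDelta}, this yields $\Delta_++X\lesssim\eps$. Moreover, \eqref{eq:XDelta} now reads
\begin{equation}\label{eq:cornerlb}
\sum_j\cR_L(\psi^j)\geq\sum_j\ecorn{\beta_j}-o(\eps).
\end{equation}

\emph{Step 3: the term of order $\eps$.}
We have $\ell^m(L\Delta_+)^{1/2}\to0$. We apply Lemma \ref{lem:tails} between a fixed $R$ and $L$, use the strong convergence on $S\setminus\cC_R$, and then let $R\to\infty$. This gives, at the $j$-th corner,
\[
\cW_{j,L}(\psi^j)\to\cW_j(\psi_j),\qquad \varphi(L)-\varphi(-L)\to\theta(\psi_j)\ \bmod2\pi .
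\]
By Lemma \ref{lem:phase}, $\cJ$ equals the total increment of $\varphi$ along the sides up to $\OO(X^{1/2})$. In particular $|\cJ|\lesssim(X/\eps)^{1/2}\lesssim1$. Along a further subsequence $\cJ\to\cJ_0$, and \eqref{eq:hol} implies
\[
\cJ_0+\sum_j\theta(\psi_j)\in\Phi+2\pi\Z .
\]
We choose $\lambda=(\cJ_0-c_1\cK)/|\partial\Om|$ in Lemma \ref{lem:sides} and drop the term $q_\lambda\geq0$. Then
\[
\cS\geq\eps c_0\int_{\partial\Om}k^2+\frac{\eps\sigma}{|\partial\Om|}(\cJ_0-c_1\cK)^2+o(\eps).
\]
Inserting this and \eqref{eq:cornerlb} into \eqref{eq:master} proves the claim.
\end{proof}

\section{Other Proofs}\label{sec:other}

\subsection{Upper bound}

\begin{pro}[GL energy upper bound]\label{pro:upper}
Let $\psi_j$ be admissible on the $j$-th sector, with $\cR(\psi_j)<\infty$.

\emph{(i)} We have $\limsup Z_\eps\leq\sum_j\cR(\psi_j)$.

\emph{(ii)} If $\psi_j\in\cM_{\beta_j}$ for all $j$, and $\Phi_\eps\to\Phi$ modulo $2\pi$ along a sequence, then along that sequence
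\[
Z_\eps\leq\sum_j\ecorn{\beta_j}+\eps\Lambda(\Phi;\psi_1,\dots,\psi_N)+o(\eps).
\]
\end{pro}

\begin{proof}
On the $j$-th corner region we use the function $\widetilde\psi_j$ of Lemma \ref{lem:cut} with $2R=L$. Let $\widetilde\theta_j=\theta_+-\theta_-$ be its phase shift. On the sides we take
\[
u=(1+r)e^{i\varphi(s)},\qquad \varphi'=\zeta p .
\]
Since $r=0$ at the ends of the sides, the pieces match after multiplication by constant phases. They satisfy \eqref{eq:hol} if
\begin{equation}\label{eq:close}
\sum_j\widetilde\theta_j+\int\zeta(c_1\kappa+\eps\lambda)\,\dd s\in\Phi_\eps+2\pi\Z .
\end{equation}
This condition is met by a bounded $\lambda=\lambda_\eps$. We then cut off the resulting function between the distances $\ell/2$ and $\ell$ from the boundary, at a cost $\OO(\eps^\infty)$.

We have $\partial_tu-r'u=-rr'e^{i\varphi}$, $\partial_su-i\zeta pu=\partial_sr\,e^{i\varphi}$ and $n-2r=r^2$. Lemma \ref{lem:corr} therefore gives
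\[
\int_\cA q_\lambda=\OO(\eps^2),\qquad X=\OO(\eps),\qquad \cJ=c_1\cK+\lambda|\partial\Om|+o(1).
\]
By Lemma \ref{lem:sides}, $\cS=\eps\big(c_0\int k^2+\sigma\lambda^2|\partial\Om|\big)+o(\eps)$.

For the field we take $h=\frac12\eps^2F(t)$. Then $H\lesssim\eps$, and $\int|\A_1|^2\rho=o(\eps)$ by \eqref{eq:A1}. From \eqref{eq:scaled} and Lemmas \ref{lem:field} and \ref{lem:rect} we obtain
\[
Z_\eps\leq\sum_j\big[\cR(\widetilde\psi_j)+\eps\cW_{j,L}(\widetilde\psi_j)\big]+\eps\Big[c_0\int_{\partial\Om}k^2+\sigma\lambda^2|\partial\Om|-\frac{|\partial\Om|}4\int_0^\infty F^2\Big]+o(\eps).
\]
Claim (i) follows from \eqref{eq:cut} and $|\cW_{j,L}|\lesssim L$.

In case (ii), \eqref{eq:cut} and \eqref{eq:tail} give $\cR(\widetilde\psi_j)\leq\ecorn{\beta_j}+o(\eps)$. The functions $\widetilde\psi_j$ satisfy \eqref{eq:tail} uniformly in $\eps$. By Lemma \ref{lem:tails}, $\cW_{j,L}(\widetilde\psi_j)\to\cW_j(\psi_j)$ and $\widetilde\theta_j\to\theta(\psi_j)$. We can thus choose the solution of \eqref{eq:close} so that
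\[
|\lambda||\partial\Om|\to\dist\Big(\Phi-c_1\cK-\sum_j\theta(\psi_j),2\pi\Z\Big).\qedhere
\]
\end{proof}

\subsection{Energy asymptotics}

\begin{proof}[Proof of Theorem \ref{teo}\,\emph{(i)}]
Along the subsequence of Proposition \ref{pro:lower}, the lower bound is matched by Proposition \ref{pro:upper}(ii). The latter holds for every tuple of minimizers, so the tuple in Proposition \ref{pro:lower} realizes the minimum $\Lambda(\Phi)$. Every $\Phi$ arises in this way, because $\Phi_\eps$ is continuous in $\eps$ and tends to $+\infty$. The function $\Lambda$ is a minimum of uniformly Lipschitz periodic functions. Hence it is Lipschitz and periodic, and $\Lambda(\Phi_\eps)\to\Lambda(\Phi)$. As the initial sequence was arbitrary, \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{teo}, the cluster values of the error divided by $\eps$ form the range of $\Lambda$, which is bounded. Let $1\leq b<\theo^{-1}$. Then
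\[
\min\Lambda=c_0\int_{\partial\Om}k^2+\sum_j\min_{\cM_{\beta_j}}\cW_j-\frac{|\partial\Om|}4\int_0^\infty F^2 .
\]
For a polygon only the last term survives, and it is negative. Under a dilation by a factor $\nu$, the first two terms scale as $\nu^{-1}$ and the last one as $\nu$. So $\min\Lambda$ vanishes for at most one $\nu$. If $N=0$, then $\max\Lambda-\min\Lambda=\pi^2\sigma/|\partial\Om|$.
\end{proof}

\subsection{Fields above the surface regime}\label{sec:high}

\begin{proof}[Proof of Theorem \ref{teo}\,\emph{(ii)--(iii)} and of Proposition \ref{pro:exist} for $b\geq\theo^{-1}$]
We now define $y,a,g,F,K,u$ and $\Nv$ from $\phi$ in place of $f$. The splitting \eqref{eq:split} becomes
\[
e=q+\dv\Nv,\qquad q=q_1+\tfrac\mu2\rho^2,\qquad q_1=|F||\partial u|^2+K|\nabla u|^2+(\theo-\mu)\rho .
\]
The functionals $\cR$ and $\cW_j$ are defined as before, with $f=0$ in the counterterms and $e_\star=0$. Identity \eqref{eq:curved} holds with $\phi$ in place of $f$.

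By Lemma \ref{lem:1d}, $K\asymp\phi^2\jt^{-2}$. For bounded $\psi$ this gives
\[
\rho\lesssim q^{1/2},\qquad |P\psi|\lesssim\jt(q^{1/2}+|\psi|),\qquad |\psi||P\psi|\lesssim\jt q^{1/2}.
\]
The earlier lemmas carry over as follows.
\begin{itemize}
\item Since $|e_1|\lesssim\jt^m(|P\psi|^2+\rho)$, the second bound in \eqref{eq:e1bound} holds. Hence so does the first part of Lemma \ref{lem:tails}.
\item Lemma \ref{lem:cut} holds with $e^{i\varphi}$ replaced by $0$. Indeed $q((1-\eta)u)\lesssim q(u)+\eta'^2\rho$, and $\rho^2\lesssim q$ takes the place of Lemma \ref{lem:phase}.
\item Lemma \ref{lem:field} becomes $\int\A_1\cdot\jv=o(\eps+X+H)$. In its proof we take $\mathbf Y=\jv$, which is $\OO(\ell^mq^{1/2})$ on the sides.
\item Lemma \ref{lem:rect} is unchanged.
\end{itemize}
It remains to replace Lemma \ref{lem:sides}.

If $\mu<\theo$, then $\rho\lesssim q$, so $\cS=X(1+\OO(\eps\ell^m))$.

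Let $\mu=\theo$. Apart from the term $-\frac\mu2t\rho^2=\OO(\ell q)$, the densities $e_1$ and $e_2$ are quadratic forms in $(u,\nabla u)$ with coefficients $\OO(\jt^m\phi^2)$. At $u=1$, the quadratic part of $e_1$ integrates to
\[
-\int_0^\infty t\big(\phi'^2-(\alpha z+\theo)\phi^2\big)\dd t=-\tfrac12\phi(0)^2+\int_0^\infty z^3\phi^2\,\dd t=-C_1 .
\]
Here we used the standard moment identity $\int z^3\phi^2=C_1/2$ \cite[Chpt.~3]{FH}. By \eqref{eq:hardy},
\[
\int_0^\ell\jt^m\phi^2\big(|\nabla u|^2+|u-\bar u|^2\big)\dd t\lesssim\ell^m\int_0^\ell q\,\dd t .
\]
Moreover $\int|\bar u|^2\dd s\lesssim(X/\eps)^{1/2}$. Set $\omega=C_1\max(k,0)/(\theo\|\phi\|_4^4)$ and write
\[
\tfrac\mu2\rho^2=\tfrac\mu2(\rho-\eps\omega\phi^2)^2+\mu\eps\omega\phi^4|u|^2-\tfrac\mu2\eps^2\omega^2\phi^4 .
\]
We replace $u$ by $\bar u$ in the middle term and in $\kappa e_1$, and we drop the term with $e_2$. The total cost is
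\[
\OO\big(\eps\ell^mX+\ell^m(\eps X)^{3/4}+\eps^2\ell^m(X/\eps)^{1/2}\big)=o(\eps+X).
\]
Therefore
\begin{multline}\label{eq:threshold}
\cS=\int_\cA\big\{q_1+\tfrac\mu2(\rho-\eps\omega\phi^2)^2\big\}+\eps C_1\int\max(-k,0)|\bar u|^2\,\dd s\\
-\frac{\eps C_1^2}{2\theo\|\phi\|_4^4}\int_{\partial\Om}\max(k,0)^2+o(\eps+X).
\end{multline}

For the upper bounds we use the cut corner functions and $h=0$. On the sides we take $u=0$ if $\mu<\theo$. If $\mu=\theo$, we take $u=\eps^{1/2}v(\eps s)$, with $v$ real, smooth and supported away from the corners. Then $X\lesssim\eps$. The first two terms in \eqref{eq:threshold} are an arbitrarily small multiple of $\eps$ if $v^2$ is close to $\omega$ in $L^2(\partial\Om)$. This gives Proposition \ref{pro:upper} with the values of $\Lambda$ in (ii) and (iii).

In both cases \eqref{eq:coercive} holds, so Steps 1 and 2 of the lower bound apply without change. In Step 3 we only need the convergence of $\cW_{j,L}$. We then drop $X$, respectively the first two terms of \eqref{eq:threshold}, which are non-negative. The bounds match along a subsequence of any sequence, and the proof is complete.
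\end{proof}

\appendix

\section{One-dimensional Effective Energies}\label{app:1d}

We take the following facts from \cite[\S14.2]{FH} and \cite[\S3]{CR1}. For $\theo<\mu\leq1$ there is a minimizing pair $(f,\alpha)$ with $0<f\leq1$. The functions $f$ and $f'$ decay faster than any exponential, and
\[
-f''+z^2f=\mu(1-f^2)f,\qquad f'(0)=0,\qquad \int_0^\infty zf^2=0,\qquad \eones=-\frac\mu2\int_0^\infty f^4 .
\]
The de Gennes function satisfies $-\phi''+z^2\phi=\theo\phi$, $\phi'(0)=0$ and $\int z\phi^2=0$, and has the same decay.

\begin{lem}[Cost function]\label{lem:1d}
Let $V=1-\mu+\frac\mu2f^2$. Then $F\leq0$, $0<K\leq f^2$, $y=t+\OO(1)$, and
\[
K\asymp Vf^2\jt^{-2},\qquad |a|\lesssim V .
\]
In particular $|w|\lesssim\jt^2V$ and $f^4+a^2f^2\lesssim\jt^2K$. For $\nu\in\{2,4\}$, $m\geq0$ and $T\geq1$,
\begin{equation}\label{eq:hardy}
\int_0^T\jt^mf^\nu|v|^2\lesssim\int_0^1|v|^2+\int_0^T\jt^{m-2}f^\nu|v'|^2 .
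\end{equation}
The statements on $F$, $K$, $y$, $a$ and \eqref{eq:hardy} also hold for $\phi$ in place of $f$, with $V=1-\theo$.
\end{lem}

\begin{proof}
We have $F(0)=F(\infty)=0$, and $F'$ changes sign once, from negative to positive. So $F\leq0$. The equation for $f$ gives $F=-f'^2+(z^2-\mu+\frac\mu2f^2)f^2$. Hence
\[
K=f^2\big(V+a(z+y)\big),\qquad K'=2af^2 .
\]
As in \cite{CR1}, it follows that $K=Vf^2>0$ at every critical point of $K$. Since $K(0)>0$ and $K(\infty)=0$, we get $K>0$.

Consequently $|z^2-y^2|=|K/f^2-V|\leq1$. So $y$ does not vanish for large $t$, and it is positive there because $f$ decays. This gives $y=t+\OO(1)$. For large $t$ we solve the equation $K'=2(K-Vf^2)/(z+y)$ and find
\[
K(t)=\int_t^\infty\exp\Big(-\int_t^{t'}\frac2{z+y}\Big)\frac{2Vf^2}{z+y}(t')\,\dd t'\asymp\frac{V(t)f^2(t)}{t^2}.
\]
Indeed, $Vf^2$ is comparable to its value at $t$ on $[t,t+1/t]$, and it decays at a rate at least $t$ afterwards. The bound on $a=(K/f^2-V)/(z+y)$ follows.

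For large $t$ we have $\jt^mf^\nu\lesssim-(\jt^{m-1}f^\nu)'$. An integration by parts and the Cauchy-Schwarz inequality give \eqref{eq:hardy}. The proof for $\phi$ is the same.
\end{proof}

\begin{lem}[Second order corrector]\label{lem:corr}
In the space where $\int(f^2r'^2+f^4r^2)<\infty$, problem \eqref{eq:Q} has a unique minimizer $r$. It is linear in $(\kappa,p)$, and $\sigma=Q(0,1)\geq\int K>0$. The functions
\[
M_1=2Fr'+2f^2(p-\kappa d),\qquad M_2=f^2r'+Fp-\kappa f^2g,\qquad M_3=2\mu f^4r+\kappa f^2w
\]
satisfy $M_2'=M_3$, $M_2(0)=0$ and $\int M_1=\partial_pQ$. Moreover
\begin{gather}
|r|+|r'|+K^{-1}\big(|M_1|+|M_2|+|M_3|\big)\lesssim(|\kappa|+|p|)\jt^m,\notag\\
\kappa^2\int f^2d^2-\int\big\{f^2(r'^2+p^2)+2Fpr'+2\mu f^4r^2\big\}=Q-p\,\partial_pQ.\label{eq:legendre}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{eq:hardy} the linear part of \eqref{eq:Q} is a bounded functional. So the minimizer exists and is unique and linear in $(\kappa,p)$. It satisfies $r'(0)=0$ and
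\begin{equation}\label{eq:EL}
f^2r'(t)=-\int_t^\infty\big\{2\mu f^4r+f^2\big(2z(\kappa d-p)-\kappa y\big)\big\}.
\end{equation}
Since $\int_t^\infty f^4|r|\lesssim f^2(t)\|f^2r\|_2$, the bounds on $r'$ and $r$ follow.

The equation for $f$ reads $a'=1-\mu+\mu f^2+a(2z-a)$. From it we get
\begin{equation}\label{eq:gw}
(f^2g)'+f^2w=(2zd-y)f^2 .
\end{equation}
Together with \eqref{eq:EL}, this shows that $M_2'=M_3$. Also $M_2(0)=M_2(\infty)=0$. Lemma \ref{lem:1d} now gives the bound on $M_3$, and then the bound on $M_2=-\int_t^\infty M_3$. The bound on $M_1$ follows from
\[
M_1=-2M_2+2K(r'+p)-2\kappa taf^2 .
\]

Let $Q_0$ be the second integral in \eqref{eq:legendre} and let $Q_1=2\int f^2(wr-gr'-dp)$. Integrating by parts in \eqref{eq:Q} and using \eqref{eq:gw}, we find
\[
Q=Q_0+\kappa Q_1+\kappa^2\int f^2d^2 .
\]
Since $r$ is optimal, $\partial_pQ=\int M_1$. Furthermore
\[
2Q_0+\kappa Q_1=\int\big(pM_1+2r'M_2+2rM_3\big)=p\,\partial_pQ,
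\]
which proves \eqref{eq:legendre}. Finally, the integrand of $Q_0$ equals $|F|(r'-p)^2+K(r'^2+p^2)+2\mu f^4r^2$. Hence $\sigma\geq\int K$.
\end{proof}

\section{Technical Estimates}\label{app:agmon}

The following estimate is of Agmon type. For $b>1$ such estimates are well known \cite{FH,BNF}. At $b=1$ there is no spectral gap, and the quartic term has to replace it.

\begin{lem}[Restriction to the boundary layer]\label{lem:agmon}
Let $b\geq1$ and let $\eps$ be small. There are $h\in L^2(\Om_\eps)$ and a function $\psi$, admissible uniformly in $\eps$ and vanishing at distance larger than $\ell$ from $\partial\Om_\eps$, such that
\[
\glee\geq G(\psi)+2\int\A_1\cdot\jv+H-o(\eps+H).
\]
\end{lem}

\begin{proof}
By \cite[\S15.3]{FH}, a minimizer $(\Psi,\A_0+\A_1)$ of \eqref{eq:scaled} exists, $|\Psi|\leq1$, and $h=0$ outside $\Om_\eps$. We choose the gauge in which $\A_1=h*x^\perp/(2\pi|x|^2)$. In this proof $\rho=|\Psi|^2$, $t=\dist(x,\partial\Om_\eps)$, and the index $\A$ refers to the full potential.

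The GL equations give $h\in H^1(\R^2)$ and $|\nabla h|\leq\eps^2|\Psi||P_\A\Psi|$. For every real Lipschitz function $\chi$ they also give
\begin{equation}\label{eq:ims}
\|P_\A(\chi\Psi)\|_2^2=\int\big(\mu\chi^2(1-\rho)+|\nabla\chi|^2\big)\rho .
\end{equation}
In particular, the $L^2$ norm of $P_\A\Psi$ on a unit disc is controlled by that of $\Psi$ on the doubled disc. If $\chi$ vanishes on the boundary, the left side of \eqref{eq:ims} is at least $\int(1+h)\chi^2\rho$.

\emph{Step 1: rough bounds.}
By the Sobolev inequality and \eqref{eq:ims} with $\chi=1$,
\[
\|h\|_2\lesssim\|\nabla h\|_1\leq\eps^2\|\Psi\|_2^2\lesssim\eps\|\rho\|_2 .
\]
The choice $\chi=\min(t,1)$ gives $\|\rho\|_2^2\lesssim\eps^{-1}+\|h\|_2\|\rho\|_2$. Hence $\|\rho\|_2\lesssim\eps^{-1/2}$, and so $\|h\|_2\lesssim\eps^{1/2}$ and $\|\nabla h\|_2\lesssim\eps^{5/4}$. By interpolation $\|h\|_4\lesssim\eps^{7/8}$. H\"older's inequality then gives $\|\A_1\|_{L^\infty(\Om_\eps)}\lesssim\eps^{3/8}$.

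\emph{Step 2: weighted estimate.}
The function $\xi=\cD_\A\Psi$ solves
\begin{equation}\label{eq:xi}
\cD_\A^*\xi=-(1-\mu+\mu\rho+h)\Psi .
\end{equation}
Fix $x_0\in\Om_\eps$ and a small $c>0$. Let $\omega=e^{-c|x-x_0|}$ and $\chi=\min((t-1)_+,1)$, and set
\[
\Gamma=\int\omega h^2+\int_{t<2}\omega(1+|\xi|^2)\leq\int\omega h^2+C_c\,e^{-ct(x_0)/2}.
\]
Testing \eqref{eq:xi} with $\chi\omega\Psi$, we obtain
\begin{equation}\label{eq:test}
\int\chi\omega\big(|\xi|^2+(1-\mu)\rho+\tfrac\mu2\rho^2\big)\leq c\int\chi\omega|\Psi||\xi|+C\Gamma .
\end{equation}
If $\mu<1$ and $c$ is small, the first term on the right is absorbed by the left side.

Let $\mu=1$. In terms of $Z=x_1+ix_2$ we have $\cD^*=-2e^{|Z|^2/4}\partial_{\bar Z}\,e^{-|Z|^2/4}$. The Cauchy-Pompeiu formula and magnetic translations give, for compactly supported $\eta$,
\[
|\eta|\leq\frac{e^{-|x|^2/4}}{2\pi|x|}*|\cD^*\eta|,\qquad\text{hence}\qquad\|\eta\|_{4/3}\lesssim\|\cD^*\eta\|_{4/3}.
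\]
We apply this to $\eta=\chi\omega^{3/4}\xi$. By \eqref{eq:xi},
\[
\|\eta\|_{4/3}\lesssim\big\|\omega^{3/4}(\rho+|h|)\Psi\big\|_{4/3}+\big(c+\|\A_1\|_\infty\big)\|\eta\|_{4/3}+\Gamma^{3/4}.
\]
For small $c$ and $\eps$ it follows that $\|\eta\|_{4/3}^{4/3}\lesssim\int\omega\rho^2+\Gamma$. By H\"older's inequality,
\[
\int\chi\omega|\Psi||\xi|\leq\|\omega^{1/4}\Psi\|_4\|\eta\|_{4/3}\lesssim\int\omega\rho^2+\Gamma,
\]
with a constant independent of $c$. So the first term on the right of \eqref{eq:test} is absorbed in this case too. For all $\mu\leq1$ and a fixed small $c$, we have proved
\begin{equation}\label{eq:agmon}
\int\omega\rho^2\lesssim e^{-ct(x_0)/2}+\int\omega h^2 .
\end{equation}

\emph{Step 3: localization.}
Let $\ell_1=C|\log\eps|$ with $C$ large. Integrating \eqref{eq:agmon} over $x_0$ gives
\begin{equation}\label{eq:bulk}
\int_{t>\ell_1}\rho^2\lesssim\eps^{10}+\eps^2H .
\end{equation}
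Take a partition of unity $\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ for $t\leq\ell_1$, $\chi_1=0$ for $t\geq2\ell_1$, and gradients $\OO(\ell_1^{-1})$. Set $\psi=\chi_1\Psi$.

By \eqref{eq:agmon} and \eqref{eq:ims}, the integral of $|P_\A\Psi|^2+\rho$ over a unit disc is $\OO(e^{-ct/4}+\eps^{1/2})$. On the support of $\psi$ we have $\eps^{1/2}\leq e^{-t/(4C)}$. Since $\A_1$ is bounded, $\psi$ is admissible uniformly in $\eps$.

By \eqref{eq:bulk}, the localization error in the IMS formula is
\[
\OO\big(\ell_1^{-2}(\ell_1/\eps)^{1/2}(\eps^5+\eps H^{1/2})\big)=o(\eps+H).
\]
Since $\chi_1^4+\chi_2^4\leq1$, localization does not increase the quartic term. The energy of $\chi_2\Psi$ is at least
\[
\int\big(h\chi_2^2\rho+\tfrac\mu2\chi_2^4\rho^2\big)\geq-\frac{\eps^2H}{2\mu}.
\]
Dropping the term $\int|\A_1|^2|\psi|^2$ from the energy of $\psi$ completes the proof.
\end{proof}

\begin{thebibliography}{CGK}

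\bibitem[BNF]{BNF} V. Bonnaillie-No\"el, S. Fournais, \emph{Superconductivity in domains with corners}, Rev. Math. Phys. \textbf{19} (2007); arXiv:math/0702438.

\bibitem[CG1]{CG1} M. Correggi, E.L. Giacomelli, \emph{Surface superconductivity in presence of corners}, Rev. Math. Phys. \textbf{29} (2017), 1750005.

\bibitem[CG2]{CG2} M. Correggi, E.L. Giacomelli, \emph{Effects of corners in surface superconductivity}, arXiv:1908.10112.

\bibitem[CG3]{CG3} M. Correggi, E.L. Giacomelli, \emph{Almost flat angles in surface superconductivity}, Nonlinearity \textbf{34} (2021); arXiv:2011.07562.

\bibitem[CGK]{CGK} M. Correggi, E.L. Giacomelli, A. Kachmar, \emph{On the Ginzburg-Landau energy of corners}, Nonlinearity \textbf{38} (2025); arXiv:2403.11286.

\bibitem[CR1]{CR1} M. Correggi, N. Rougerie, \emph{On the Ginzburg-Landau functional in the surface superconductivity regime}, Commun. Math. Phys. \textbf{332} (2014); arXiv:1309.2268.

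\bibitem[CR2]{CR2} M. Correggi, N. Rougerie, \emph{Boundary behavior of the Ginzburg-Landau order parameter in the surface superconductivity regime}, Arch. Ration. Mech. Anal. \textbf{219} (2016); arXiv:1406.2259.

\bibitem[CR3]{CR3} M. Correggi, N. Rougerie, \emph{Effects of boundary curvature on surface superconductivity}, Lett. Math. Phys. \textbf{106} (2016); arXiv:1511.01278.

\bibitem[FH]{FH} S. Fournais, B. Helffer, \emph{Spectral Methods in Surface Superconductivity}, Progr. Nonlinear Differential Equations Appl. \textbf{77}, Birkh\"auser, 2010.

\bibitem[FH2]{FH2} S. Fournais, B. Helffer, \emph{Energy asymptotics for type II superconductors}, Calc. Var. Partial Differential Equations \textbf{24} (2005).

\bibitem[FK]{FK} S. Fournais, A. Kachmar, \emph{Nucleation of bulk superconductivity close to critical magnetic field}, Adv. Math. \textbf{226} (2011); arXiv:0909.5451.

\bibitem[FS]{FS} S. Fournais, M. Persson Sundqvist, \emph{Lack of diamagnetism and the Little-Parks effect}, Commun. Math. Phys. \textbf{337} (2015); arXiv:1405.4690.

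\bibitem[KS]{KS} A. Kachmar, M. Sundqvist, \emph{Bound states for the magnetic Neumann Laplacian in planar sectors}, arXiv:2607.12600.

\bibitem[Pa]{Pa} X.-B. Pan, \emph{Surface superconductivity in applied magnetic fields above $H_{C_2}$}, Commun. Math. Phys. \textbf{228} (2002).

\end{thebibliography}

\end{document}
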